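\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\fy}{\varphi}
\newcommand{\tp}{\operatorname{Tp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\wN}{\widetilde\omega _N}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Optimal windows for the lifting property]{Optimal Windows for the Lifting Property of Toeplitz Operators between Modulation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v(X)=(1+|X|)^s$ and $p,q\in(0,\infty]$. We prove that if the Toeplitz operator $\tp_\fy(\omega_1/\omega_2)$ is bounded from $M^{p,q}_{(\omega_1)}$ to $M^{p,q}_{(\omega_2)}$ for all $v$-moderate weights $\omega_1,\omega_2$, then it is an isomorphism for all of them. No regularity is assumed of the weights or of the window $\fy\in L^2\setminus0$. For $p=q$ this happens exactly when $\fy\in M^{\min(p,p')}_{(v)}$. We also give a sharp version for subexponential weights, and we show that the first statement fails for a general submultiplicative $v$.
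\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A scale of weighted function spaces has the lifting property if its members are mapped onto each other by explicit isomorphisms. Multiplication by a weight does this for Lebesgue spaces, and powers of $1-\Delta$ do it for Sobolev spaces. For the modulation spaces $M^{p,q}_{(\omega)}(\rr d)$ the natural candidates are the Toeplitz operators, or localization operators, given by
\begin{equation}\label{toep}
(\tp_\fy(a)f,h)=\int_{\rr{2d}}a(X)\,V_\fy f(X)\,\overline{V_\fy h(X)}\,dX .
\end{equation}
Here $V_\fy$ is the short-time Fourier transform with window $\fy$. In this paper we ask how rough the window may be.

Boggiatto and Toft \cite{BT} obtained liftings for smooth hypoelliptic symbols, and Cordero and Gr\"ochenig \cite{CG} conjectured that neither the symbol nor the window needs to be smooth. Gr\"ochenig and Toft \cite{GT1} then proved that $\tp_\fy(\omega_1/\omega_2)$ is an isomorphism from $M^{p,q}_{(\omega_1)}$ onto $M^{p,q}_{(\omega_2)}$ for all polynomially moderate $\omega_1,\omega_2$, all $p,q\in[1,\infty]$ and all $\fy\in\mathscr S\setminus0$. Their theorem was extended to subexponential weights in \cite{GT2,ACT}, to $p,q<1$ in \cite{ACT}, to more general modulation spaces in \cite{TPT}, and to frame multipliers in \cite{BG}.

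These extensions rest on inverse-closed algebras of operators with summable off-diagonal decay, and this restricts the window. For a symbol without regularity, the results in \cite{GT1,TPT} require $\fy\in M^1_{(v_0^2v_1)}$, where $v_0$ moderates $(\omega_1/\omega_2)^{1/2}$ and $v_1$ moderates $(\omega_1\omega_2)^{1/2}$. Windows in weighted $M^r$ spaces with $1<r\le2$ are admitted in \cite{GT1} only for more regular symbols, or for the pair $M^2_{(\vartheta)}$, $M^2_{(1/\vartheta)}$. An inversion theorem for Gabor frame operators with windows outside $M^1$ is proved in \cite{LPV}.

Our main result says that boundedness is the only obstruction. We call $v(X)=(1+|X|)^s$, $s\ge0$, a \emph{power weight}, and we put $p'=\infty$ when $p\le1$.

\begin{thm}\label{main}
Let $v$ be a power weight, $p,q\in(0,\infty]$ and $\fy\in L^2(\rr d)\setminus0$. The following conditions are equivalent.
\begin{enumerate}
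\item $\tp_\fy(\omega_1/\omega_2)$ is bounded from $M^{p,q}_{(\omega_1)}$ to $M^{p,q}_{(\omega_2)}$ for all $v$-moderate $\omega_1,\omega_2$.
\item $\tp_\fy(\omega_1/\omega_2)$ is an isomorphism from $M^{p,q}_{(\omega_1)}$ onto $M^{p,q}_{(\omega_2)}$ for all $v$-moderate $\omega_1,\omega_2$.
\end{enumerate}
They hold if $\fy\in M^r_{(v)}$, where $r=\min(p,p',q,q')$. If $p=q$, they hold only for such $\fy$.
\end{thm}

For instance, let $Q_s=M^2_{(v)}$ be the Shubin space. Our results show that $\tp_\fy(a)$ maps $Q_s$ isomorphically onto $L^2$ for every measurable $a\asymp v$ if and only if $\fy\in Q_s\setminus0$. The condition quoted above is $\fy\in M^1_{(v^{3/2})}$ in this case.

For $p\neq q$ the space $M^r_{(v)}$ can be enlarged. Set
\begin{equation}\label{W}
W^{p,q}_{(v)}=
\begin{cases}
M^{p,\min(p,q)}_{(v)}\cap M^{2,\min(2,q')}_{(v)},&p\le2,\\[1ex]
M^{p',t}_{(v)}\cap M^{2,\min(2,q)}_{(v)},&p>2,
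\end{cases}
\end{equation}
where $1/t=\max(1/p',1/q',1/q-1/p)$. Then $M^r_{(v)}\subseteq W^{p,q}_{(v)}\subseteq M^2_{(v)}$, and the first inclusion is an equality when $p=q$. We call $(p,q)$ \emph{exceptional} if
$$
2<p<\infty,\ q<p',\qquad\text{or}\qquad 1<p<2,\ q>p'.
$$
The conditions in Theorem \ref{main} hold for every $\fy\in W^{p,q}_{(v)}\setminus0$. They are equivalent to $\fy\in W^{p,q}_{(v)}$ if $s=0$, and also for all $s$ if $(p,q)$ is not exceptional (Theorems \ref{suff} and \ref{nec}). In the remaining cases Theorem \ref{main} still holds, but we do not identify the class of windows with a known space.

For subexponential weights we replace the window class $M^1_{(v_0^2v_1)}$ by $W^{p,q}_{(v_0v_1)}$, which is optimal when $p=q$. One might hope that Theorem \ref{main} holds for every submultiplicative $v$, or even for each fixed pair of weights. Both statements are false, already for polynomially moderate weights and $p=q=2$ (Theorem \ref{counter}).

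The proofs have three ingredients. The first is a factorization of the Gabor matrix of $\tp_\fy(a)$, in which the middle factor is exponentially localized and the outer factors are explicit in the Gabor coefficients of $\fy$. The second is a renorming by $\ell^2$-sums over large balls. This is inspired by Sj\"ostrand's proof of Wiener's lemma \cite{Sj} and by norm localization for band operators (see e.g.\ \cite{HLS}). The point here is that the outer factors stay bounded as the radius grows, so that no summable decay is needed. The third is the positivity argument on $M^2_{(\vartheta)}$ from \cite{GT1}, with redundancy handled through the Gram projection, as in \cite{BG}.

Section \ref{sec1} fixes the notation. In Section \ref{sec2} we prove the lifting theorem for windows in $W^{p,q}_{(v)}$. Section \ref{sec3} contains the necessary conditions and the proof of Theorem \ref{main}, and Section \ref{sec4} contains the counterexample.

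\section{Preliminaries}\label{sec1}

We write $A\lesssim B$ if $A\le CB$ with a constant $C$ independent of the variables, and $A\asymp B$ if $A\lesssim B\lesssim A$. Throughout, $u=\min(1,p,q)$.

\subsection*{Weight Functions.}
A weight is a positive measurable function on $\rr{2d}$. By a \emph{submultiplicative} weight we mean an even weight $v$ with $v(0)=1$, $v(X+Y)\le v(X)v(Y)$, and $v(X)\le C_\varepsilon e^{\varepsilon|X|}$ for every $\varepsilon>0$. The last requirement is the GRS condition (see \cite{FGT}). A weight $w$ is \emph{$v$-moderate} if $w(X+Y)\le Cw(X)v(Y)$, and \emph{strictly} $v$-moderate if one can take $C=1$. It is \emph{moderate} if it is $v$-moderate for some submultiplicative $v$.

To a pair of moderate weights $\omega_1,\omega_2$ we always associate
$$
\omega_0=\omega_1/\omega_2,\qquad\vartheta=\omega_0^{1/2},\qquad\omega=(\omega_1\omega_2)^{1/2},
$$
so that $\omega_1=\omega\vartheta$ and $\omega_2=\omega/\vartheta$.

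\begin{defn}\label{control}
The pair $(\omega_1,\omega_2)$ is \emph{controlled by $v$} in each of the following two cases.
\begin{enumerate}
\item[(P)] $v$ is a power weight, and $\omega_1,\omega_2$ are $v$-moderate.
\item[(S)] $v=v_0v_1$ with $v_0,v_1$ submultiplicative, $\vartheta$ is $v_0$-moderate, and $\omega$ is $v_1$-moderate.
\end{enumerate}
\end{defn}

In both cases $\vartheta$ is $v$-moderate. The next lemma flattens $\omega$ at a given scale without changing $\vartheta$.

\begin{lemma}\label{flat}
Let $(\omega_1,\omega_2)$ be controlled by $v$. For every $N\ge1$ there is a weight $\wN$, equivalent to $\omega$ with constants depending on $N$, such that
\begin{gather}
\wN(X+Y)\lesssim e^{|Y|/N}\wN(X),\label{w1}\\
\frac{\vartheta(X+Z)}{\vartheta(X+Y+Z)}\Big(\frac{\wN(X)}{\wN(X+Y)}\Big)^{\pm1}\lesssim v(Y),\qquad|Z|\le N,\label{w2}
\end{gather}
with constants independent of $N$.
\end{lemma}

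\begin{proof}
In case (S) take $\wN(X)=\sup_Y\omega(X+Y)e^{-|Y|/N}$. This weight satisfies \eqref{w1} and is $v_1$-moderate with the same constant as $\omega$.

In case (P) let $m_1=\omega_1$, $m_2=1/\omega_2$, and
$$
m_{j,N}(X)=\inf_Ym_j(Y)\,v\big((X-Y)/N\big).
$$
These weights are strictly $v(\cdo/N)$-moderate. Since $v\le N^sv(\cdo/N)$, they satisfy $m_{j,N}\le m_j\lesssim N^sm_{j,N}$. Set $\wN=(m_{1,N}/m_{2,N})^{1/2}$. Then \eqref{w1} holds, and it gives \eqref{w2} for $|Y|\le N$.

The weight $\widetilde\vartheta=(m_{1,N}m_{2,N})^{1/2}$ is strictly $v(\cdo/N)$-moderate, and $\widetilde\vartheta\le\vartheta\lesssim N^s\widetilde\vartheta$. Hence, for $|Z|\le N$,
\begin{equation}\label{w3}
\frac{\vartheta(X+Z)\,\wN(X)}{\vartheta(X+Y+Z)\,\wN(X+Y)}\lesssim N^s\frac{m_{1,N}(X)}{m_{1,N}(X+Y)}\le(N+|Y|)^s.
\end{equation}
The same holds with $1/\wN$ and $m_{2,N}$ in place of $\wN$ and $m_{1,N}$. This gives \eqref{w2} for $|Y|>N$.
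\end{proof}

\subsection*{Gabor Frames and Modulation Spaces.}
For $X=(x,\xi)$ let $\pi(X)f(y)=e^{i\langle y,\xi\rangle}f(y-x)$ and $V_\fy f(X)=(2\pi)^{-d/2}(f,\pi(X)\fy)$. We use Moyal's formula $(V_\fy f,V_\fy h)=\nm\fy{L^2}^2(f,h)$ and the relation
$$
\pi(X)\pi(Y)=e^{i\sigma(X,Y)}\pi(Y)\pi(X),
$$
where $\sigma$ is the standard symplectic form. Our test functions form the Gelfand--Shilov space $\mathcal S_1$ of all $f$ such that $f$ and $\widehat f$ decay exponentially.

We fix a lattice $\Lambda=\alpha\mathbf Z^{2d}$ and $g\in\mathcal S_1$ such that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a Parseval frame for $L^2$ and
\begin{equation}\label{decay}
|V_gg(X)|\lesssim e^{-4|X|}.
\end{equation}
Such a frame exists. Indeed, by Janssen's representation \cite[Ch.~7]{Gr}, the frame operator $S$ of $g_0(y)=e^{-|y|^2/2}$ is a multiple of $\sum s_\mu\pi(\mu)$, where $\mu\in(2\pi/\alpha)\mathbf Z^{2d}$, $s_0=1$ and $|s_\mu|=e^{-|\mu|^2/4}$. For small $\alpha$ we have $\sum_{\mu\ne0}|s_\mu|e^{4|\mu|}<1$. The binomial series then gives $S^{-1/2}=\sum t_\mu\pi(\mu)$ with $\sum|t_\mu|e^{4|\mu|}<\infty$, and we take $g=S^{-1/2}g_0$.

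For a moderate weight $w$, the space $M^{p,q}_{(w)}$ consists of all $f\in\mathcal S_1'$ with $wV_gf\in L^{p,q}$. The inner norm is taken in $x$ and the outer one in $\xi$. The sequence space $\ell^{p,q}_{(w)}$ on $\Lambda$ is defined in the same way, and the $u$-th power of its quasi-norm is subadditive. We write $M^p_{(w)}=M^{p,p}_{(w)}$. For $l\in\alpha\mathbf Z^d$, \emph{row $l$} is the set of lattice points $(x,l)$. A Hilbert space valued sequence $G$ is measured through its pointwise norm $|G|$.

Let $C_gf=((f,\pi(\lambda)g))_{\lambda\in\Lambda}$ and $D_gb=\sum b(\lambda)\pi(\lambda)g$. For $p,q\in(0,\infty]$ the maps
$$
C_g:M^{p,q}_{(w)}\to\ell^{p,q}_{(w)}\qquad\text{and}\qquad D_g:\ell^{p,q}_{(w)}\to M^{p,q}_{(w)}
$$
are bounded, and $D_gC_g=I$ (see \cite{Gr,GS,To}). Thus $\nm f{M^{p,q}_{(w)}}\asymp\nm{C_gf}{\ell^{p,q}_{(w)}}$. If $p,q\ge1$, then the pairing with $\mathcal S_1\subseteq M^{p',q'}_{(1/w)}$ determines the norm of $M^{p,q}_{(w)}$ up to equivalence. If also $p,q<\infty$, then $M^{p',q'}_{(1/w)}$ is the dual of $M^{p,q}_{(w)}$.

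\subsection*{Toeplitz Operators.}
We say that $T=\tp_\fy(a)$ is \emph{bounded} from $M^{p,q}_{(\omega_1)}$ to $M^{p,q}_{(\omega_2)}$ if \eqref{toep} converges absolutely for $f,h\in\mathcal S_1$ and defines a map with $\nm{Tf}{M^{p,q}_{(\omega_2)}}\lesssim\nm f{M^{p,q}_{(\omega_1)}}$ for $f\in\mathcal S_1$. It is an \emph{isomorphism} if, in addition, the weak limit
$$
Tf=\lim_{R\to\infty}TD_g(\one_{|\lambda|\le R}\,C_gf)
$$
exists in $\mathcal S_1'$ for all $f\in M^{p,q}_{(\omega_1)}$ and defines a bounded operator onto $M^{p,q}_{(\omega_2)}$ with bounded inverse. For $p,q<\infty$ this is the unique continuous extension of $T$.

\subsection*{Local Matrices.}
A matrix $S=(S_{\kappa\lambda})_{\kappa,\lambda\in\Lambda}$, whose entries are operators between two fixed Hilbert spaces, is \emph{local} if $\Vert S_{\kappa\lambda}\Vert\lesssim e^{-\eta|\kappa-\lambda|}$ for some $\eta>0$. Sums, products and adjoints of local matrices are local, and local matrices are bounded on all the spaces $\ell^{p,q}_{(w)}$. We write $\nm S2$ for the norm on $\ell^2$. We use the following theorem of Jaffard \cite{Ja}: if a scalar local matrix is invertible on $\ell^2$, then its inverse is local.

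\section{Lifting with rough windows}\label{sec2}

The goal of this section is the following result, which also allows complex symbols.

\begin{thm}\label{suff}
Let $(\omega_1,\omega_2)$ be controlled by $v$, let $p,q\in(0,\infty]$, and let $\fy\in W^{p,q}_{(v)}\setminus0$. If $a$ is measurable and
\begin{equation}\label{symb}
|a|\lesssim\omega_1/\omega_2\lesssim\operatorname{Re}a,
\end{equation}
then $\tp_\fy(a)$ is an isomorphism from $M^{p,q}_{(\omega_1)}$ onto $M^{p,q}_{(\omega_2)}$.
\end{thm}

In the preparations below, $(\omega_1,\omega_2)$ is controlled by $v$ and $a$ satisfies \eqref{symb}, but we only assume $\fy\in M^2_{(v)}\setminus0$. We put $c=C_g\fy\in\ell^2_{(v)}$.

For $e\in\ell^2_{(v)}$ we define an operator $J_e$ from scalar sequences $b$ to $\ell^2(\Lambda)$-valued sequences $G=(G_\nu)_{\nu\in\Lambda}$, together with its adjoint:
\begin{align*}
(J_eb)_\nu(\kappa)&=\overline{e_\nu}\,\frac{\vartheta(\kappa)}{\vartheta(\kappa+\nu)}\,b(\kappa+\nu),\\
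(J_e^*G)(\lambda)&=\sum_\nu e_\nu\,\frac{\vartheta(\lambda-\nu)}{\vartheta(\lambda)}\,G_\nu(\lambda-\nu).
\end{align*}
Then $\nm{J_e}2\lesssim\nm{ev}{\ell^2}$, and $J_e$ is local if $e$ has finite support. We also need the matrix $P=\vartheta C_gD_g\vartheta^{-1}$. It is idempotent, it is local by \eqref{decay}, and $P^*=\vartheta^{-1}C_gD_g\vartheta$.

\begin{lemma}\label{factor}
There is a local matrix $\mathcal A$, with entries acting on $\ell^2(\Lambda)$, such that $A_0=J_c^*\mathcal AJ_c$ satisfies
\begin{equation}\label{fact}
\big(\tp_\fy(a)D_g(b/\vartheta),D_g(z/\vartheta)\big)=(A_0b,z),\qquad b,z\in\ell^2.
\end{equation}
The integral defining the left-hand side converges absolutely. Moreover, $\operatorname{Re}(A_0b,b)\gtrsim\nm{Pb}{\ell^2}^2$.
\end{lemma}

\begin{proof}
By the commutation relation there are unimodular constants $\epsilon_{\kappa,\nu}$ with
$$
V_{\pi(\nu)g}\big(\pi(\kappa+\nu)g\big)(X)=\epsilon_{\kappa,\nu}\,e^{-i\sigma(X,\nu)}\,V_g(\pi(\kappa)g)(X).
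$$
For $y\in\ell^2(\Lambda)$ set
$$
U_\kappa y(X)=V_g(\pi(\kappa)g)(X)\sum_\nu y_\nu\,\epsilon_{\kappa,\nu}\,e^{-i\sigma(X,\nu)}.
$$
The sum is a periodic function whose $L^2$ norm over a period cube is a fixed multiple of $\nm y{\ell^2}$. Hence \eqref{decay} gives
\begin{equation}\label{Uk}
\int e^{6|X-\kappa|}|U_\kappa y(X)|^2\,dX\lesssim\nm y{\ell^2}^2.
\end{equation}
Define $\mathcal A_{\kappa\lambda}$ by
$$
(\mathcal A_{\kappa\lambda}y,y')=\frac1{\vartheta(\kappa)\vartheta(\lambda)}\int a\,U_\lambda y\,\overline{U_\kappa y'}\,dX .
$$
Since $|a(X)|\lesssim\vartheta(\kappa)\vartheta(\lambda)e^{|X-\kappa|+|X-\lambda|}$, it follows from \eqref{Uk} and the Cauchy--Schwarz inequality that $\Vert\mathcal A_{\kappa\lambda}\Vert\lesssim e^{-2|\kappa-\lambda|}$. The same estimate with $\omega_0$ in place of $a$ shows that $G\mapsto\sum_\kappa\vartheta(\kappa)^{-1}U_\kappa G(\kappa)$ is bounded from $\ell^2(\Lambda;\ell^2)$ to $L^2_{(\vartheta)}$.

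Let $f=D_g(b/\vartheta)$. Expanding $f$ and $\fy=D_gc$, we get
$$
V_\fy f=\sum_\kappa\vartheta(\kappa)^{-1}U_\kappa\big((J_cb)(\kappa)\big).
$$
This holds first for finitely supported $b$ and $c$, and then in general by continuity. It proves \eqref{fact} and the estimate $\nm{\vartheta V_\fy f}{L^2}\lesssim\nm b{\ell^2}$.

The last estimate also holds with $1/\vartheta$ in place of $\vartheta$. For finitely supported $b,z$ and $h=D_g(\vartheta z)$, Moyal's formula therefore gives
$$
\nm\fy{L^2}^2\,|(Pb,z)|=|(V_\fy f,V_\fy h)|\lesssim\nm{\vartheta V_\fy f}{L^2}\nm z{\ell^2}.
$$
Thus $\nm{Pb}{\ell^2}^2\lesssim\nm{\vartheta V_\fy f}{L^2}^2\lesssim\operatorname{Re}(A_0b,b)$, and this extends to all $b\in\ell^2$.
\end{proof}

Next we renorm $\mathscr E=\ell^{p,q}_{(\omega)}$. For scalar or Hilbert space valued $b$ and $N\ge1$ let
$$
E_Nb(\lambda)=\Big(\sum_{Z\in\Lambda,\ |Z|\le N}|b(\lambda+Z)|^2\Big)^{1/2},\qquad\nm bN=\nm{\wN E_Nb}{\ell^{p,q}}.
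$$
For each $N$ this is an equivalent quasi-norm on $\mathscr E$, and its $u$-th power is subadditive. A ball of radius $2N$ in $\Lambda$ is covered by at most $5^{2d}$ balls of radius $N$ centred at its own points. Hence \eqref{w1} gives, uniformly in $N$,
\begin{equation}\label{dbl}
\nm{b(\cdo+Y)}N\lesssim e^{|Y|/N}\nm bN,\qquad\nm{\wN E_{2N}b}{\ell^{p,q}}\lesssim\nm bN.
\end{equation}
For an operator $S$ we put
$$
[S]=\limsup_{N\to\infty}\ \sup_{b\neq0}\frac{\nm{Sb}N}{\nm bN}.
$$
For $S=J_e^*$, finiteness of $[S]$ is understood to include absolute convergence of the defining series. When the terms are finite, we have $[S_1S_2]\le[S_1][S_2]$ and $[S_1+S_2]^u\le[S_1]^u+[S_2]^u$.

\begin{lemma}\label{loc}
There is a constant $K$ such that $[S]\le K\nm S2$ for every local matrix $S$.
\end{lemma}

\begin{proof}
Write $S=S'+S''$, where $S'$ keeps the entries with $|\kappa-\lambda|\le R$. For $N\ge R$ we have $E_N(S'b)\le\nm{S'}2E_{2N}b$. Thus $[S']\le K\nm{S'}2$ by \eqref{dbl}, with $K$ independent of $S$ and $R$. Furthermore,
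$$
|S''b|\le C_S\sum_{|Y|>R}e^{-\eta|Y|}|b(\cdo+Y)|,
$$
so \eqref{dbl} gives $[S'']^u\lesssim C_S^u\sum_{|Y|>R}e^{-u\eta|Y|/2}$. As $R\to\infty$ we obtain $[S'']\to0$ and $\nm{S'}2\to\nm S2$.
\end{proof}

The following criterion takes the place of Wiener's lemma.

\begin{prop}\label{inv}
Let $c^R=c\,\one_{|\nu|>R}$. If $[J_{c^R}]\to0$ and $[J^*_{c^R}]\to0$ as $R\to\infty$, then $\tp_\fy(a)$ is an isomorphism from $M^{p,q}_{(\omega_1)}$ onto $M^{p,q}_{(\omega_2)}$.
\end{prop}

\begin{proof}
Let $Q=I-P$ and $A=A_0+Q^*Q$. By Lemma \ref{factor},
$$
\operatorname{Re}(Ab,b)\gtrsim\nm{Pb}{\ell^2}^2+\nm{Qb}{\ell^2}^2\gtrsim\nm b{\ell^2}^2,
$$
so $A$ is invertible on $\ell^2$. We first show that it is invertible on $\mathscr E$.

Put $c_R=c-c^R$ and $A_R=J_{c_R}^*\mathcal AJ_{c_R}+Q^*Q$. This matrix is local, and
$$
A-A_R=J^*_{c^R}\mathcal AJ_c+J^*_{c_R}\mathcal AJ_{c^R}.
$$
By Lemma \ref{loc}, the numbers $[\mathcal A]$, $[J_{c_R}]$ and $[J^*_{c_R}]$ are bounded independently of $R$. Hence $[J_c]$ and $[J_c^*]$ are finite, and $[A-A_R]\to0$.

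Also $\nm{A-A_R}2\to0$. For large $R$ the matrix $A_R$ is therefore invertible on $\ell^2$, with $\nm{A_R^{-1}}2\le2\nm{A^{-1}}2$. By Jaffard's theorem $A_R^{-1}$ is local. So it is also the inverse of $A_R$ on $\mathscr E$, and Lemma \ref{loc} gives
$$
[A_R^{-1}]\le2K\nm{A^{-1}}2.
$$
Fix $R$ so large that $[A_R^{-1}(A-A_R)]<1$, and then fix a large $N$. The Neumann series converges with respect to $\nm\cdo N$, so $A$ is invertible on $\mathscr E$.

It remains to return to the modulation spaces. If $b_n\to b$ pointwise and $\sup_n|b_n|\in\mathscr E$, then $A_0b_n\to A_0b$ pointwise. This follows by applying dominated convergence to $J_c$, $\mathcal A$ and $J_c^*$ in turn. For the last step we need
$$
\sum_\nu|c_\nu|\,\vartheta(\lambda-\nu)H(\lambda-\nu)<\infty\qquad\text{for }0\le H\in\mathscr E.
$$
This is the absolute convergence of $J_c^*G(\lambda)$ for $G_\nu(\kappa)=H(\kappa)\one_{\kappa+\nu=\lambda}$, which satisfies $|G|=H$.

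The identities $A_0P=A_0=P^*A_0$ hold on $\ell^2$ by \eqref{fact}, and by truncation they now extend to $\mathscr E$. Likewise, $T=D_g\vartheta A_0\vartheta C_g$ is the extension of $\tp_\fy(a)$ described in Section \ref{sec1}. It is bounded from $M^{p,q}_{(\omega_1)}$ to $M^{p,q}_{(\omega_2)}$, and
$$
T'=D_g\vartheta^{-1}A^{-1}\vartheta^{-1}C_g
$$
is bounded in the opposite direction.

If $b=\vartheta C_gf$, then $Qb=0$, so $Ab=P^*A_0b=\vartheta^{-1}C_gTf$. Hence $T'Tf=f$. Since $D_g\vartheta Q^*=0$, we also have
$$
TD_g\vartheta^{-1}=D_g\vartheta A_0P=D_g\vartheta A\qquad\text{on }\mathscr E.
$$
Hence $TT'=D_gC_g=I$.
\end{proof}

To verify the hypothesis of Proposition \ref{inv} we use two positive operators. For a sequence $e\ge0$ let
$$
L_eb(\kappa)=\Big(\sum_\nu e_\nu^2|b(\kappa+\nu)|^2\Big)^{1/2},\qquad L'_eG(\lambda)=\sum_\nu e_\nu|G_\nu(\lambda-\nu)|.
$$

\begin{lemma}\label{young}
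Let $p_0=\min(p,2)$. On the unweighted space $\ell^{p,q}$ we have $\Vert L_e\Vert\le\nm e{\ell^{p_0,\min(p_0,q)}}$ and
$$
\Vert L_e'\Vert\le
\begin{cases}
\nm e{\ell^{p,\min(p,q)}}+\nm e{\ell^{2,\min(2,q')}},&p\le2,\\
\nm e{\ell^{p',t}},&p>2.
\end{cases}
$$
\end{lemma}

\begin{proof}
Bound the $\ell^2$-sum in $L_e$ by the $\ell^{p_0}$-sum, and use Minkowski's inequality in $\ell^{p/p_0}$. This gives
$$
\nm{L_eb(\cdo,l)}{\ell^p}^{p_0}\le\sum_k\nm{e(\cdo,k)}{\ell^{p_0}}^{p_0}\nm{b(\cdo,l+k)}{\ell^p}^{p_0}.
$$
The first assertion follows from $\ell^{\min(1,\beta)}*\ell^\beta\subseteq\ell^\beta$ with $\beta=q/p_0$.

If $p\le1$, then $(L_e'G)^p\le e^p*|G|^p$, and the same argument gives $\Vert L'_e\Vert\le\nm e{\ell^{p,\min(p,q)}}$.

If $p>1$ and $q\ge1$, we use $\sum h\,L'_eG\le\sum|G|\,L_eh$ for $h\ge0$. It shows that $\Vert L_e'\Vert$ is at most the norm of $L_e$ on $\ell^{p',q'}$, which gives the stated bounds.

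Finally let $p>1$ and $q<1$. By the $q$-triangle inequality we may assume that $G$ is supported in row $0$. Let $G^k=(G_{(y,k)})_y$. The preceding case, applied to a single row, gives
$$
\nm{L'_eG(\cdo,k)}{\ell^p}\le\nm{e(\cdo,k)}{\ell^{\min(p',2)}}\nm{G^k}{\ell^p}.
$$
If $p\le2$, we use $|G^k|\le|G|$ and $\nm e{\ell^{2,q}}\le\nm e{\ell^{p,q}}$. If $p>2$, then $\sum_k|G^k|^2=|G|^2$ shows that the sequence $(\nm{G^k}{\ell^p})_k$ has $\ell^p$ norm at most $\nm G{\ell^p}$. We conclude by H\"older's inequality with $1/q=1/t+1/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $\widetilde G_\nu=\wN E_NG_\nu$, so that $|\widetilde G|=\wN E_NG$. By \eqref{w2} and Minkowski's inequality we have, pointwise and uniformly in $N$,
\begin{equation}\label{dom}
\wN E_N(J_eb)\lesssim L_{|e|v}(\wN E_Nb),\qquad\wN E_N(J_e^*G)\lesssim L'_{|e|v}\widetilde G.
\end{equation}
By Lemma \ref{young} it follows that $[J_{c^R}]+[J^*_{c^R}]$ is bounded by a constant times the sum of the two mixed quasi-norms of $c^Rv$ that correspond to \eqref{W}. All exponents in \eqref{W} are finite, so this sum tends to $0$ as $R\to\infty$. Now apply Proposition \ref{inv}.
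\end{proof}

\section{Necessary conditions on the window}\label{sec3}

In this section we show what boundedness implies about $\fy$, and then we prove Theorem \ref{main}.

\begin{thm}\label{nec}
Let $p,q\in(0,\infty]$ and $\fy\in L^2\setminus0$.
\begin{enumerate}
\item Let $v(X)=(1+|X|)^s$, and assume condition {\rm(1)} of Theorem \ref{main}. Then $\fy\in M^{p,\min(p,q)}_{(v)}$ if $p\le2$, and $\fy\in M^{p',t}_{(v)}$ if $p>2$. If $s=0$, or if $(p,q)$ is not exceptional, then $\fy\in W^{p,q}_{(v)}$.
\item Let $v=v_0v_1$, and assume that $\tp_\fy(\omega_1/\omega_2)$ is bounded from $M^p_{(\omega_1)}$ to $M^p_{(\omega_2)}$ for all pairs as in Definition \ref{control}\,{\rm(S)}. Then $\fy\in M^{\min(p,p')}_{(v)}$.
\end{enumerate}
\end{thm}

Two remarks apply to both parts. First, the hypothesis gives boundedness of $\tp_\fy(a)$ for every $a\asymp\omega_1/\omega_2$, because $\omega_1$ may be replaced by $a\omega_2$. Second, if $p,q\ge1$, then the hypothesis for $(p,q)$ implies the one for $(p',q')$. This holds because the form \eqref{toep} is Hermitian for real symbols, and both classes of pairs are invariant under $(\omega_1,\omega_2)\mapsto(1/\omega_2,1/\omega_1)$.

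We need two lemmas. As before, $c=C_g\fy$.

\begin{lemma}\label{random}
Let $\fy\in L^2\setminus0$. There is a sequence $\gamma\ge0$ such that
\begin{equation}\label{gamma}
|c_\nu|\lesssim\sum_\mu e^{-|\nu-\mu|}\gamma_\mu
\end{equation}
and the following holds. Suppose that $\omega_1,\omega_2$ are moderate, and that $\tp_\fy(a)$ is bounded from $M^{p,q}_{(\omega_1)}$ to $M^{p,q}_{(\omega_2)}$ for every $a\asymp\omega_0$. Then:
\begin{enumerate}
\item $L_{|c|}$ is bounded on $\ell^{p,q}_{(\omega_1)}$.
\item For $b\ge0$ and pairwise disjoint finite sets $F_\lambda\subseteq\Lambda$,
$$
\Big\Vert\Big(\sum_{\kappa\in F_\lambda}\gamma_{\lambda-\kappa}b(\kappa)\Big)_\lambda\Big\Vert_{\ell^{p,q}_{(\omega_2)}}\lesssim\nm b{\ell^{p,q}_{(\omega_2)}},
$$
with a constant independent of the sets.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Phi=|V_g\fy|$ is continuous, and $|V_\fy(\pi(\lambda)g)(X)|=\Phi(\lambda-X)$. Choose a ball $B$ of radius less than $\alpha/2$ on which $\Phi$ is bounded below by a positive constant. Put $\gamma_\nu=\int_B\Phi(\nu+Y)\,dY$. For each $Y$ the system $\{\pi(\mu+Y)g\}_\mu$ is a Parseval frame. Expanding $\fy$ in it and using \eqref{decay}, we get $|c_\nu|\lesssim\sum_\mu e^{-|\nu-\mu|}\Phi(\mu+Y)$ for $Y\in B$. Integration over $B$ gives \eqref{gamma}.

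Every $a\in\omega_0L^\infty$ is a linear combination of symbols equivalent to $\omega_0$, so $\tp_\fy(a)$ is bounded. The functionals $a\mapsto(\tp_\fy(a)f,\pi(\lambda)g)$, $f\in\mathcal S_1$, are continuous on $\omega_0L^\infty$. By Baire's theorem, the operators $\tp_\fy(a)$ with $|a|\le\omega_0$ are therefore uniformly bounded.

Let $b\ge0$ have finite support, and let $\Omega_\lambda$ be finitely many disjoint bounded measurable sets. Take independent random signs $\epsilon_\mu$, $\epsilon'_\lambda$, and put $f=\sum\epsilon_\mu b(\mu)\pi(\mu)g$. On $\Omega_\lambda$ define $a$ by requiring that $|a|=\omega_0$ and $\epsilon'_\lambda\,a\,V_\fy f\,\overline{V_\fy(\pi(\lambda)g)}\ge0$. Put $a=0$ elsewhere. Then $F=C_g\tp_\fy(a)f$ satisfies
$$
F(\lambda)=\epsilon_\lambda'I_\lambda+\big(\text{terms independent of }\epsilon'_\lambda\big),
$$
where $I_\lambda=\int_{\Omega_\lambda}\omega_0(X)|V_\fy f(X)|\Phi(\lambda-X)\,dX$. Thus $\mathbb E|F(\lambda)|^u\ge\frac12\mathbb E I_\lambda^u$. By the reverse Minkowski inequality in $L^u$ and Khintchine's inequality,
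\begin{equation}\label{khin}
\big(\mathbb E|F(\lambda)|^u\big)^{1/u}\gtrsim\int_{\Omega_\lambda}\omega_0(X)\Phi(\lambda-X)\Big(\sum_\mu b(\mu)^2\Phi(\mu-X)^2\Big)^{1/2}dX .
\end{equation}
Since $\ell^{p/u,q/u}$ is a normed space, the $\ell^{p,q}_{(\omega_2)}$ quasi-norm of the left-hand side is at most
$$
\big(\mathbb E\nm F{\ell^{p,q}_{(\omega_2)}}^u\big)^{1/u}\lesssim\nm b{\ell^{p,q}_{(\omega_1)}}.
$$
By monotone convergence, the resulting bound for the right-hand side of \eqref{khin} extends to infinitely many sets and to all $b\ge0$.

For $\Omega_\lambda=\lambda-B$, Minkowski's inequality shows that the right-hand side of \eqref{khin} is $\gtrsim\omega_0(\lambda)L_\gamma b(\lambda)$. Hence $L_\gamma$ is bounded on $\ell^{p,q}_{(\omega_1)}$. By \eqref{gamma} we have $L_{|c|}b\lesssim\sum_Ye^{-|Y|}L_\gamma b(\cdo+Y)$, and (1) follows.

For $\Omega_\lambda=\bigcup_{\kappa\in F_\lambda}(\kappa-B)$, we keep only the term $\mu=\kappa$ on $\kappa-B$. The right-hand side of \eqref{khin} is then $\gtrsim\sum_{\kappa\in F_\lambda}\gamma_{\lambda-\kappa}\,\omega_0(\kappa)b(\kappa)$. Replacing $b$ by $b/\omega_0$ gives (2).
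\end{proof}

\begin{lemma}\label{glue}
Let $v$ be a power weight. For $i=1,2,\dots$ let $F_i\subseteq\Lambda$ be finite and nonempty, and let $w_i$ be strictly $v$-moderate. Then there are points $Z_i$ in row $0$, constants $\theta_i>0$ and a $v$-moderate weight $w$, such that the sets $F_i+Z_i$ are disjoint and $w(\lambda+Z_i)=\theta_iw_i(\lambda)$ for $\lambda\in F_i$.
\end{lemma}

\begin{proof}
If $s=0$, then each $w_i$ is constant, and we take $w=1$. Let $s>0$. Choose $\theta_i$ so that $\theta_iw_i\ge1$ on $F_i$, and put $M_i=\max_{F_i}\theta_iw_i$. Choose the $Z_i$ inductively so that, for $i\ne j$, the sets $F_i+Z_i$ and $F_j+Z_j$ are disjoint and $v(X-Y)\ge\max(M_i,M_j)$ whenever $X\in F_i+Z_i$ and $Y\in F_j+Z_j$. Then
$$
w(X)=\inf_i\,\min_{\lambda\in F_i}\theta_iw_i(\lambda)\,v(X-\lambda-Z_i)
$$
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
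(2) By duality we may assume $p\le2$. Take $\vartheta=v_0$ and $\omega=v_1$, so that $\omega_1=v$. Since $L_{|c|}\delta_0(\kappa)=|c_{-\kappa}|$, Lemma \ref{random}\,(1) gives $c\in\ell^p_{(v)}$.

(1) We apply Lemma \ref{random} with $\omega_1=\omega_2=w$ for suitable $v$-moderate $w$. The choice $w=v$, $b=\delta_0$ gives $c\in\ell^{p,q}_{(v)}$. This is the first assertion when $q\le p\le2$.

For the other cases fix a sign $\pm$. Apply Lemma \ref{glue} to the balls of radius $R$ about $(0,l)$ and the weights $v(\cdo-(0,l))^{\pm1}$, where $R\in\mathbf N$ and $l\in\alpha\mathbf Z^d$. We obtain one weight $w$, and points $X_{R,l}$ in row $l$, such that the balls of radius $R$ about the $X_{R,l}$ are disjoint in $\Lambda$ and
$$
w(X_{R,l}-\nu)=w(X_{R,l})\,v(\nu)^{\pm1},\qquad|\nu|\le R.
$$

Let $p\le2$ and $q>p$. Take the plus sign, and let $b=\sum_{|l|\le M}w(X_{R,l})^{-1}\delta_{X_{R,l}}$. For $|l|\le M$ and $|\nu|\le R$ we have $(wL_{|c|}b)(X_{R,l}-\nu)\ge|c_\nu|v(\nu)$. Hence on every row $k$ with $|k|\le M-R$, the sequence $wL_{|c|}b$ has $\ell^p$ quasi-norm at least $\nm{cv\one_{|\nu|\le R}}{\ell^p}$. We compare with the quasi-norm of $b$, and let first $M\to\infty$ and then $R\to\infty$. This gives $c\in\ell^p_{(v)}$.

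If $p>2$ and $q\ge1$, then $t=\min(p',q')$, and the first assertion follows by duality.

Let $p>2$ and $q<1$, and take the minus sign. For $|l|\le R/2$ and $\lambda=X_{R,l}$ let $F_\lambda=\{\lambda-(y,l);\ |y|\le R/2\}$. These are disjoint subsets of row $0$. Let $\Gamma_l$ be the $\ell^{p'}$ norm of the vector $((\gamma v)(y,l))_{|y|\le R/2}$. Given $\beta_l\ge0$, let $wb$ on $F_\lambda$ be $\beta_l$ times a nonnegative unit vector of $\ell^p$ that norms this vector, and let $b=0$ off these sets. Lemma \ref{random}\,(2) gives
$$
\nm{(\beta_l\Gamma_l)}{\ell^q}\lesssim\nm{(\beta_l)}{\ell^p}.
$$
Thus $\nm{(\Gamma_l)}{\ell^t}\lesssim1$, uniformly in $R$. Hence $\gamma\in\ell^{p',t}_{(v)}$, and $c\in\ell^{p',t}_{(v)}$ by \eqref{gamma}.

It remains to consider the second space in \eqref{W}. If $(p,q)$ is not exceptional and $p\ne2$, it contains the first one. If $p=2$, it contains the first one when $q\le2$, and for $q>2$ we apply the first assertion to $(2,q')$.

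Finally let $s=0$, and let $(p,q)$ be exceptional. By duality we may assume $p>2$. Let $b$ be the indicator of $\{(x,0);\ |x|\le M\}$. Then
$$
L_{|c|}b(x,-k)\ge\nm{c(\cdo,k)\one_{|y|\le R}}{\ell^2}\qquad\text{for }|x|\le M-R.
$$
Letting $M\to\infty$ and then $R\to\infty$ in Lemma \ref{random}\,(1), with $w=1$, gives $c\in\ell^{2,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1). By Theorems \ref{suff} and \ref{nec}, it only remains to show that (1) implies (2) for exceptional $(p,q)$.

If $1<p<2$ and $q>p'$, then $(p',q')$ lies in the other exceptional region, and $M^{p,q}_{(\omega_j)}$ is the dual of $M^{p',q'}_{(1/\omega_j)}$. So this case follows from the other one by taking adjoints. We may thus assume $2<p<\infty$ and $q<p'$, and in particular $q<2$.

By Theorem \ref{nec} we have $c\in\ell^{p',t}_{(v)}\subseteq\ell^2_{(v)}$. Hence $[J^*_{c^R}]\to0$ by \eqref{dom} and Lemma \ref{young}. In view of Proposition \ref{inv}, it suffices to prove that
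\begin{equation}\label{goal}
[J_{c^R}]\lesssim\nm{c^Rv}{\ell^2}.
\end{equation}
We write $\nu=(y,k)$ and separate the rows with $|k|\le N$ from those with $|k|>N$.

\emph{Step 1: distant rows are small.} Let $n(N)$ be the supremum of
$$
\nm{L_{|c|\one_{|k|>N}}b}{\ell^{p,q}_{(w)}}
$$
over all strictly $v$-moderate $w$, and all $b$ which are supported in one row and have $\nm b{\ell^{p,q}_{(w)}}\le1$. By translation we may take this row to be row $0$. The function $n$ is nonincreasing, and we claim that $n(N)\to0$.

Otherwise there is $\delta>0$ such that $n(N)>\delta$ for all $N$. By induction we then find weights $w_i$, finitely supported $b_i\ge0$ in row $0$, and finite sets $S_i$ no two of which meet the same row, with
$$
\nm{b_i}{\ell^{p,q}_{(w_i)}}\le1,\qquad\nm{\one_{S_i}L_{|c|}b_i}{\ell^{p,q}_{(w_i)}}>\delta .
$$
Apply Lemma \ref{glue} with $F_i=S_i\cup\operatorname{supp}b_i$, and put $b=\sum_{i\le m}\theta_i^{-1}b_i(\cdo-Z_i)$. In $\ell^{p,q}_{(w)}$, the quasi-norm of $b$ is at most $m^{1/p}$, while that of $L_{|c|}b$ is at least $\delta m^{1/q}$. Since $q<p$, this contradicts Lemma \ref{random}\,(1) for large $m$.

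\emph{Step 2: the part $e=c^R\one_{|k|>N}$.} With $m_{1,N}$ as in the proof of Lemma \ref{flat}, define
$$
w_l(X)=\inf_{\lambda\text{ in row }l}m_{1,N}(\lambda)\,v(X-\lambda).
$$
This weight is strictly $v$-moderate, and it equals $m_{1,N}$ on row $l$. If $\kappa$ has distance greater than $N$ from row $l$, then for every $\lambda$ in that row
$$
N^sm_{1,N}(\kappa)\le(N+|\kappa-\lambda|)^sm_{1,N}(\lambda)\le2^sv(\kappa-\lambda)m_{1,N}(\lambda).
$$
Thus $N^sm_{1,N}(\kappa)\le2^sw_l(\kappa)$. Let $H=\wN E_Nb$, and let $H_l$ be its restriction to row $l$. The first inequality in \eqref{w3} now yields
$$
\wN E_N(J_eb)\lesssim\Big(\sum_l\big(w_l\,L_{|e|}(H_l/w_l)\big)^2\Big)^{1/2}.
$$
Since $q\le2\le p$, we may replace the $\ell^2$-sum by the $\ell^q$-sum and use Minkowski's inequality. We get
$$
\nm{J_eb}N^q\lesssim\sum_ln(N)^q\nm{H_l}{\ell^{p,q}}^q=n(N)^q\nm bN^q.
$$

\emph{Step 3: the part $e=c^R\one_{|k|\le N}$.} Let $H'=\wN E_{2N}b$. By \eqref{w1},
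$$
H(\kappa+(y,k))\lesssim H'(\kappa+(y,0))\qquad\text{for }|k|\le N.
$$
Hence \eqref{dom} gives $\wN E_N(J_eb)\lesssim L_\beta H'$, where $\beta$ is supported in row $0$ and $\beta(y,0)^2=\sum_k|(c^Rv)(y,k)|^2$. By Lemma \ref{young} and \eqref{dbl},
$$
\nm{J_eb}N\lesssim\nm\beta{\ell^2}\nm bN=\nm{c^Rv}{\ell^2}\nm bN.
$$

Adding the two parts and letting $N\to\infty$ proves \eqref{goal}.
\end{proof}

\section{A bounded Toeplitz operator which does not lift}\label{sec4}

If $v$ is submultiplicative and $\fy\in M^1_{(v)}$, then $\tp_\fy(a)$ is bounded from $M^{p,q}_{(\omega_1)}$ to $M^{p,q}_{(\omega_2)}$ for all $p,q\in[1,\infty]$, all $v$-moderate $\omega_1,\omega_2$ and all $|a|\lesssim\omega_1/\omega_2$ (see \cite[Ch.~11]{Gr}). The following example therefore shows that Theorem \ref{main} extends neither to a general $v$ nor to a fixed pair of weights. It also explains why Definition \ref{control} has two separate cases.

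\begin{thm}\label{counter}
Let $d=1$. There are a submultiplicative weight $v\lesssim1+|X|$, a window $\fy\in M^1_{(v)}\setminus0$ and $v$-moderate weights $\omega_1,\omega_2$, such that $\tp_\fy(\omega_1/\omega_2):M^2_{(\omega_1)}\to M^2_{(\omega_2)}$ is not surjective.
\end{thm}

The construction uses a hierarchy of ever weaker and ever rarer links, as in Kakutani's weighted shift, which is a limit of nilpotent operators and has positive spectral radius.

\begin{proof}
\emph{The weight $v$.} Let $H_j=8\cdot3^{j+2}$ and $y_0=1$. For $j\ge1$ choose a multiple $y_j$ of $16y_{j-1}$ with
$$
y_j\ge2^jH_jy_{j-1},\qquad\log y_j\ge8(H_0+\dots+H_{j+1}).
$$
Set
$$
\rho(x)=\sum_{j\ge0}\rho_j(x),\qquad\rho_j(x)=\frac{H_j}{y_j}\dist(x,16y_j\mathbf Z),\qquad v(x,\xi)=e^{\rho(x)}.
$$
The function $\rho$ is even and subadditive, and $\rho(y_j)\le H_j+1$. Since $\rho_i(x)\le H_i\min(8,|x|/y_i)$, we have $\rho(x)\le1+\log|x|$ when $y_j\le|x|<y_{j+1}$ and $j\ge1$. Also $\rho$ is bounded on $[-y_1,y_1]$. So $v$ is submultiplicative and $v\lesssim1+|X|$.

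\emph{A path.} For $n\ge1$ let $j(n)$ be the exponent of $3$ in $n$. We call it the level of step $n$. Put $x_0=0$ and $x_n=x_{n-1}+y_{j(n)}$. Let $\mu_n$ be $8$ times the number of steps of level $0$ among the first $n$, so that $\mu_n\ge16n/3$. Define $\Theta_0=\Theta_1=\Theta_2=0$ and
$$
\Theta_{3^j+n}=H_j-\Theta_n,\qquad\Theta_{2\cdot3^j+n}=\Theta_n,\qquad j\ge1,\ 0\le n<3^j.
$$
By induction, $\Theta_{3^j-1}=0$ and $0\le\Theta_n\le H_j$ for $n<3^{j+1}$. Furthermore, on each block $m3^{j+1}\le n<(m+1)3^{j+1}$ the sequence $\Theta$ agrees with its initial block, up to a sign and an additive constant. Hence $|\Theta_n-\Theta_{n-1}|$ equals $H_{j(n)}$ if $j(n)\ge1$, and $0$ if $j(n)=0$. We claim that
\begin{equation}\label{lip}
|\Theta_n-\Theta_k|+|\mu_n-\mu_k|\le\rho(x_n-x_k),\qquad k<n.
\end{equation}

Let $j$ be the highest level among the steps $k+1,\dots,n$. Then $k$ and $n$ lie in one block of length $3^{j+1}$, so $|\Theta_n-\Theta_k|\le H_j$. One or two of the steps have level $j$, and the others have total length at most $y_j$. Hence $\rho_j(x_n-x_k)\ge H_j$. If $j=0$, then \eqref{lip} follows, since its left-hand side is at most $16$. If $j\ge1$ and no other level occurs, then $\mu_n=\mu_k$, and \eqref{lip} follows again.

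Otherwise let $i<j$ be the next highest level that occurs. Removing the steps of level $j$ leaves at most three runs, each with fewer than $3^{i+1}$ steps. Thus $\mu_n-\mu_k\le H_i$. Between one and six steps have level $i$, and those of lower level have total length at most $y_i$. So $x_n-x_k$ lies in $[y_i,7y_i]$ modulo $16y_i$, and $\rho_i(x_n-x_k)\ge H_i$. This proves \eqref{lip}.

\emph{The weights.} Let
$$
\Psi_\pm(x)=\inf_n\big(\Theta_n\pm\mu_n+\rho(x-x_n)\big).
$$
By \eqref{lip} these functions are finite and $\Psi_\pm(x_n)=\Theta_n\pm\mu_n$. Also $|\Psi_\pm(x)-\Psi_\pm(y)|\le\rho(x-y)$ and $\Psi_+\ge\Psi_-$. For $m\in\mathbf Z$ and $x\in I_m=[m-\frac12,m+\frac12)$ put
$$
\omega_1(x)=e^{\Psi_+(m)},\qquad\omega_2(x)=e^{-\Psi_-(m)}.
$$
These weights are $v$-moderate, and
$$
\vartheta(x_n)=e^{\Theta_n},\qquad\omega(x_n)=e^{\mu_n},\qquad\omega\ge1.
$$
They do not depend on $\xi$, so the corresponding $M^2$ spaces are weighted $L^2$ spaces.

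\emph{The window and the symbol.} Take $0\le\psi\in C_0^\infty(-\frac14,\frac14)$ with $\nm\psi{L^2}=1$. Let $c_0=1$, let $c_j=2^{-j}e^{-H_j}$ for $j\ge1$, and set
$$
\fy=\psi+\sum_{j\ge0}c_j\big(\psi(\cdo-y_j)+\psi(\cdo+y_j)\big).
$$
Then $\fy\in M^1_{(v)}$, because $\sum c_je^{\rho(y_j)}<\infty$. Let $\chi=\omega_0$ on $\bigcup_nI_{x_n}$, and let $\chi=e^{-2\rho(1)}\omega_0$ elsewhere. Define
$$
a(x,\xi)=4\chi(x)-\sum_{n\ge1}\chi(x)\one_{I_{x_{n-1}}\cup I_{x_n}}(x)\cos(y_{j(n)}\xi).
$$
Then $|4\chi-a|\le2\chi$, so $a\asymp\omega_0$. Write $\tp_\fy(a)=\Delta-B$, where $\Delta=\tp_\fy(4\chi)$. By Plancherel's formula, a symbol $\chi_0(x)e^{iy\xi}$ gives the operator
\begin{equation}\label{shift}
f\mapsto f(\cdo+y)\int\chi_0(x)\,\fy(\cdo-x)\,\fy(\cdo+y-x)\,dx .
\end{equation}
Thus $\Delta$ is multiplication by a function equivalent to $\omega_0$, and $B$ preserves positivity. Moreover, $|(Bf,f)|\le\frac12(\Delta f,f)$, so the symmetric operator $\Delta^{-1/2}B\Delta^{-1/2}$ has norm at most $\frac12$ on $L^2$.

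Let $h=\one_{[-1/4,1/4]}$. The equation $\tp_\fy(a)f=h$ then has exactly one solution in $L^2_{(\vartheta)}$, namely $f=\sum_{k\ge0}(\Delta^{-1}B)^k\Delta^{-1}h$. It satisfies $f\ge\Delta^{-1}h\ge0$ and $\Delta f\ge Bf$.

\emph{Growth of the solution.} Let $|z|\le\frac14$. We have $\chi(x_n\pm1)\le\omega_0(x_n)$. Indeed, either $x_n\pm1$ is joined to $x_n$ by a step of level $0$, or it lies off the path. For $j\ge1$ we have $c_j^2\chi(x_n\pm y_j)\le e^24^{-j}\omega_0(x_n)$. Therefore
$$
\Delta(x_n+z)\le4\big(3+\tfrac23e^2\big)\omega_0(x_n)\le32\,\vartheta(x_n)^2.
$$
On the other hand, we keep only the $n$-th term of $B$ and use \eqref{shift}. With $j=j(n)$ this gives
\begin{align*}
Bf(x_n+z)&\ge\tfrac12c_j\big(\omega_0(x_{n-1})+\omega_0(x_n)\big)f(x_{n-1}+z)\\
&\ge\tfrac12c_je^{|\Theta_n-\Theta_{n-1}|}\vartheta(x_{n-1})\vartheta(x_n)f(x_{n-1}+z).
\end{align*}
Since $c_je^{|\Theta_n-\Theta_{n-1}|}=2^{-j}$, it follows that
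$$
(\vartheta f)(x_n+z)\ge2^{-6-j(n)}(\vartheta f)(x_{n-1}+z).
$$
Now $j(1)+\dots+j(n)\le n/2$. Hence, for almost every $|z|\le\frac14$,
$$
(\omega_1f)(x_n+z)\ge\big(2^{-7}e^{16/3}\big)^n\Delta(z)^{-1}.
$$
Since $e^{16/3}>2^7$, we conclude that $f\notin L^2_{(\omega_1)}$.

As $\omega\ge1$, we have $L^2_{(\omega_1)}\subseteq L^2_{(\vartheta)}$. By the uniqueness of $f$, the function $h\in L^2_{(\omega_2)}$ is not in the image of $L^2_{(\omega_1)}$. Replacing $\omega_1$ by the equivalent weight $a\omega_2$ completes the proof.
\end{proof}

\end{document}
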